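\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bs}{{\boldsymbol{s}}}
\newcommand{\bi}{{\mathbf{i}}}
\newcommand{\pos}{\mathbb{R}_{>0}}
\newcommand{\trop}{\mathbb{R}^{\mathsf{T}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tve}{\widetilde{\varepsilon}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\spn}{\operatorname{span}}

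\title{Superrigidity theorem for cluster modular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bs$ be a skew-symmetrizable mutation class admitting a cluster Donaldson--Thomas transformation. We prove that every homomorphism from a lattice in a simple Lie group of real rank at least two to the cluster modular group $\Gamma_\bs$ has finite image. Hence every action of such a lattice through $\Gamma_\bs$ has fixed points in $\A_\bs(\pos)$ and $\X_\bs(\pos)$. This is the cluster analogue of the Farb--Kaimanovich--Masur theorem for mapping class groups, and we prove it more generally for integrable cocycles. The main input from cluster theory is one inequality for tropical coordinates, which we derive from the positivity of theta functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, a \emph{higher rank lattice} is an irreducible lattice in a connected semisimple Lie group with finite center and no compact factors, at least one of whose simple factors has real rank $\geq 2$. Examples are all the lattices, cocompact or not, in $SL_m(\bR)$ for $m\geq 3$ and in $Sp_{2g}(\bR)$ for $g\geq 2$.

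Farb--Masur \cite{FM} and Kaimanovich--Masur \cite{KM} proved that every homomorphism from a higher rank lattice to the mapping class group of a surface has finite image. By Kerckhoff's solution of the Nielsen realization problem \cite{Ker}, the lattice then fixes a point of the Teichm\"uller space.

Our goal is to prove these statements for the \emph{cluster modular group} $\Gamma_\bs$ of a mutation class $\bs$ \cite{FG09}. This group acts on the cluster manifolds $\A_\bs(\pos)$, $\X_\bs(\pos)$ and on the tropical space $\X_\bs(\trop)$. For the mutation class of a marked surface, it is essentially the mapping class group, and the first two spaces are versions of the Teichm\"uller space. Ishibashi \cite{Ish19} asked which properties of mapping class groups persist for a general $\bs$. In \cite{Ish26} he proved that \emph{finite} subgroups of $\Gamma_\bs$ have fixed points whenever $\bs$ admits a cluster Donaldson--Thomas (DT) transformation, using the convexity of log-cluster variables.

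Convexity of log-Laurent functions does not by itself exclude lattices, since it is preserved by the monomial action of $SL_n(\bZ)$ on $\pos^n$. We use instead the tropical counterparts of laminations shown below.

\begin{center}
\smallskip
\begin{tabular}{c|c}
Cluster theory & Surface theory\\ \hline
Points of $\X_\bs(\trop)$ & Measured laminations\\
Tropical coordinates $x_k^\bi$ & Shear coordinates\\
Flat cones & Cones of mutually disjoint laminations
\end{tabular}
\smallskip
\end{center}

\subsection{Superrigidity theorem}
Fix a norm $|\cdot|$ in one chart of $\X_\bs(\trop)$. We say that $\bs$ has \emph{bounded crossing} if there is a constant $C$ such that
\begin{equation}\label{eq:intro}
x_k^\bi(u)\,x_k^\bi(v)\ \geq\ -C\,|u|\,|v|
\end{equation}
for all seeds $\bi\in\bs$, all indices $k$ and all $u,v\in\X_\bs(\trop)$. The point is that $C$ does not depend on the seed. On a surface, two laminations whose shear coordinates along an arc have opposite signs must cross near that arc, and \eqref{eq:intro} reflects a bound on their intersection number. Our main result is:

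\begin{introthm}[Theorem \ref{thm:lattice}]\label{intro:lattice}
Assume that $\bs$ has bounded crossing. Then every homomorphism from a higher rank lattice to $\Gamma_\bs$ has finite image.
\end{introthm}

The hypothesis holds in the setting of \cite[Theorem 2]{Ish26}:

\begin{introthm}[Theorem \ref{thm:crossing} and Corollary \ref{cor:DT}]\label{intro:DT}
Assume that $\bs$ admits a cluster DT transformation. Then $\bs$ has bounded crossing. Consequently, for a higher rank lattice $\Lambda$, every homomorphism $\Lambda\to\Gamma_\bs$ has finite image, and $\Lambda$ has fixed points in $\A_\bs(\pos)$ and $\X_\bs(\pos)$.
\end{introthm}

This applies, for instance, to the mutation classes of:
\begin{enumerate}
\item acyclic quivers \cite{BDP};
\item moduli spaces of local systems on marked surfaces, in the cases where a DT transformation is constructed in \cite{GS18,GS19}; these give the higher Teichm\"uller spaces;
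\item braid varieties \cite{CGGLSS}, including the open positroid varieties in Grassmannians.
\end{enumerate}
Further examples are listed in \cite{Ish26}. The proof does not require any description of the group $\Gamma_\bs$.

We deduce Theorem \ref{intro:lattice} from a statement about cocycles.

\begin{introthm}[Theorem \ref{thm:cocycle}]\label{intro:cocycle}
Assume that $\bs$ has bounded crossing. Let $G$ be a connected simple Lie group with finite center and real rank $\geq 2$, acting ergodically on a standard probability space $(X,m)$ and preserving $m$. Then every integrable cocycle $G\times X\to\Gamma_\bs$ is cohomologous to a cocycle with values in a finite subgroup.
\end{introthm}

For mapping class groups, cocycle superrigidity is due to Guirardel--Horbez--L\'ecureux \cite{GHL}, who need no integrability. The proofs in \cite{FM,KM,GHL} and \cite{Hae} rely on measured foliations or on curve graphs. For groups of birational maps, see Cantat--Xie \cite{CX} and Zhao \cite{Zhao}; there the monomial action rules out a finiteness theorem of the above kind.

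Here is the idea of the proof. By \eqref{eq:intro}, the tropical points contracted by a sequence in $\Gamma_\bs$ form a cone on which all mutations are linear, and this cone contains no line. We apply this to a singular direction in the split torus of $G$. If a root subgroup moved an Oseledets subspace in the span of the cone, then the derivative of the motion would be a direction that the mutations along a nearby ray hardly see. We show that such a direction would produce a line in the cone. So the Oseledets subspaces are invariant, which forces all Lyapunov exponents to vanish. Property (T) then finishes the proof.

Several ingredients are borrowed. The bound behind \eqref{eq:intro} is a uniform version of the relation between sign-coherence and the $F$-invariant found by Cao \cite{Cao}. The finite-dimensional space of invariant sections comes from the superrigidity proofs of Margulis and Zimmer \cite{Mar,Zim}. The scheme of first proving that exponents vanish and then applying property (T) is modeled on Brown--Fisher--Hurtado \cite{BFH}.

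\subsection{Stretch factors}
The same mechanism gives a rank one statement for arbitrary subgroups. For surfaces, compare McCarthy--Papadopoulos \cite{MP}.

\begin{introthm}[Theorem \ref{thm:stretch}]\label{intro:stretch}
Assume that $\bs$ has bounded crossing, and let $v\in\X_\bs(\trop)$ be nonzero. Then the group $\{\kappa>0\mid \phi(v)=\kappa v\text{ for some }\phi\in\Gamma_\bs\}$ is trivial or infinite cyclic.
\end{introthm}

We do not settle the case of mutation classes without bounded crossing, nor that of lattices in products of rank one groups. See Remark \ref{rem:open}.

\subsection*{Organization of the paper}
Section \ref{sec:cocycle} collects the facts on cocycles that we need. Section \ref{sec:cluster} introduces bounded crossing, derives it from theta functions, and studies flat cones. The superrigidity theorems and Theorem \ref{intro:stretch} are proved in Section \ref{sec:rigidity}.

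\section{Cocycles}\label{sec:cocycle}

Let $G$ be a connected Lie group with finite center, whose Lie algebra $\fg$ is simple of real rank $\geq2$. Let $A=\exp\mathfrak a$ be a maximal connected split torus, with restricted root decomposition $\fg=\fg_0\oplus\bigoplus_\alpha\fg_\alpha$. We regard linear forms on $\mathfrak a$ as homomorphisms $A\to\bR$. The subgroup
\[
A_\bZ:=\{a\in A\mid \alpha(a)\in\bZ\text{ for all roots }\alpha\}
\]
is a lattice in $A$.

\begin{lem}\label{lem:roots}
Let $\chi$ be a nonzero linear form on $\mathfrak a$.
\begin{enumerate}
\item For each root $\alpha\notin\bR\chi$, there is $a\in A_\bZ$ with $\alpha(a)=0$ and $\chi(a)<0$.
\item The sets $\exp\fg_\alpha$ with $\alpha\notin\bR\chi$ generate $G$.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement holds because $A_\bZ\cap\ker\alpha$ is a lattice in $\ker\alpha$. For the second, the subspace $\bigoplus_{\alpha\notin\bR\chi}\fg_\alpha$ is nonzero since the rank is at least two. It is normalized by $\fg_0$ and by the remaining root spaces. Hence the subalgebra it generates is a nonzero ideal.
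\end{proof}

\subsection{Integrable cocycles}
Fix an ergodic measure-preserving action of $G$ on a standard probability space $(X,m)$. By Moore's theorem \cite[Chapter 2]{Zim}, every $a\in A\setminus\{1\}$ acts ergodically. Identities between measurable objects on $X$ are understood to hold almost everywhere.

A \emph{cocycle} with values in a countable group $\Gamma$ is a Borel map $c:G\times X\to\Gamma$ such that $c(gg',x)=c(g,g'x)\,c(g',x)$. It is \emph{cohomologous} to the cocycles $\psi(gx)\,c(g,x)\,\psi(x)^{-1}$, where $\psi:X\to\Gamma$ is measurable. We call $c$ \emph{integrable} if it takes values in a finitely generated subgroup, with word length $\ell$, and
\[
\int_X\ell(c(g,x))\,dm(x)<\infty\qquad\text{for all }g\in G.
\]
This integral is a measurable subadditive function of $g$, so it is bounded on compact sets. By Birkhoff's theorem, for $g\in G$ and $a\in A$ we have
\begin{equation}\label{eq:tempered}
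\ell(c(g,a^tx))=o(t)\qquad(t\to\infty).
\end{equation}
Here and below, the time $t$ is an integer.

\subsection{Invariant sections}
Fix $a\in A_\bZ\setminus\{1\}$, and let $Z\subset G$ be its centralizer. Consider a measurable family of subspaces $U(x)\subset\bR^n$ together with a measurable cocycle of linear isomorphisms
\[
B(z,x):U(x)\to U(zx),\qquad z\in Z,
\]
such that $\log\|B(z,\cdot)^{\pm1}\|$ is integrable for each $z$. We use Euclidean norms throughout. The following is the multiplicative ergodic theorem for $A_\bZ$; see \cite{BRHW}.

\begin{thm}[Oseledets]\label{thm:oseledets}
There is an $A_\bZ$-invariant measurable splitting $U(x)=\bigoplus_\chi U^\chi(x)$, indexed by finitely many linear forms $\chi$ on $\mathfrak a$, with the following property. Let $p_\chi(x)$ be the projection onto $U^\chi(x)$ along the other summands. Then for each $b\in A_\bZ$ and almost every $x$,
\[
\log|B(b^t,x)v|=t\chi(b)+o(t),\qquad \log\|p_\chi(b^tx)\|=o(t),
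\]
the first estimate being uniform over the unit vectors $v\in U^\chi(x)$.
\end{thm}

The group $Z$ acts on the measurable sections $q(x)\in\operatorname{End}U(x)$, modulo null sets, by
\[
(z\cdot q)(zx):=B(z,x)\,q(x)\,B(z,x)^{-1}.
\]
Let $\cR$ be the algebra of sections fixed by $a$. It is $Z$-invariant and contains every $p_\chi$. The next lemma is the standard first step in the proofs of superrigidity \cite{Mar,Zim}.

\begin{lem}\label{lem:sections}
The algebra $\cR$ is finite-dimensional. Let $\alpha$ be a root with $\alpha(a)=0$, let $E\in\fg_\alpha$, and put $u_s:=\exp(sE)\in Z$. Then $u_s$ acts on $\cR$ as $e^{sD}$ for a nilpotent derivation $D$, and
\[
b\cdot(Dq)=e^{\alpha(b)}D(b\cdot q)\qquad(b\in A,\ q\in\cR).
\]
\end{lem}

\begin{proof}
For $q_1,\dots,q_k\in\cR$, the rank of $q_1(x),\dots,q_k(x)$ is an $a$-invariant function, hence a constant. Take a maximal family that is pointwise linearly independent. Any $q\in\cR$ is a pointwise linear combination of it, and the coefficients are $a$-invariant, hence constant. So $\dim\cR\leq n^2$.

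The homomorphism $s\mapsto u_s$ to $\operatorname{Aut}\cR$ is measurable, hence continuous, so it has the form $e^{sD}$ for a derivation $D$. The formula follows from $bu_sb^{-1}=u_{e^{\alpha(b)}s}$. Taking $b$ with $\alpha(b)\neq0$ shows that $D$ is conjugate to $e^{\alpha(b)}D$, so $D$ is nilpotent.
\end{proof}

\subsection{Logarithmic derivatives of polynomials}

\begin{lem}\label{lem:poly}
Let $P$ be a polynomial of degree $\leq N$ in $s\in\bR$, with values in a Euclidean space of dimension $\leq n$. For $\delta>0$, the set $\{s\mid\|P(s)\|<\delta\|P'(s)\|\}$ has Lebesgue measure at most $2nN^2\delta$.
\end{lem}

\begin{proof}
At a point $s$ of this set, some orthonormal coordinate $P_j$ satisfies $|P_j(s)|<\delta|P_j'(s)|$. We have $P_j'/P_j=\sum_\zeta(s-\zeta)^{-1}$, the sum over the complex roots of $P_j$. So $s$ lies within distance $N\delta$ of one of these roots.
\end{proof}

\section{Cluster algebra}\label{sec:cluster}

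\subsection{Tropical points and the cluster modular group}
We use the conventions of \cite{FG09,Ish26}. Let $I=\{1,\dots,n\}$. A labeled seed $\bi$ consists of an integral exchange matrix $\ve^\bi=(\ve_{ij})_{i,j\in I}$, with $(\ve_{ij}d_j)$ skew-symmetric for some positive integers $d_j$, and of cluster variables $A_i^\bi$ and $X_i^\bi$. Write $[r]_+:=\max\{r,0\}$. The mutation $\mu_k$ changes the exchange matrix in the usual way, and transforms the variables by
\begin{align*}
A_k'A_k&=\prod_jA_j^{[\ve_{kj}]_+}+\prod_jA_j^{[-\ve_{kj}]_+},& A_i'&=A_i\quad(i\neq k),\\
X_k'&=X_k^{-1},& X_i'&=X_iX_k^{[\ve_{ik}]_+}(1+X_k)^{-\ve_{ik}}\quad(i\neq k).
\end{align*}
A mutation class $\bs$ is an equivalence class of seeds under mutations and relabelings. Gluing copies of $\pos^n$ by these formulas gives $\A_\bs(\pos)$ and $\X_\bs(\pos)$.

The tropical space $W:=\X_\bs(\trop)$ has a global chart $(x_i^\bi)_{i\in I}:W\to\bR^n$ for each $\bi\in\bs$. The mutation rule is
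\begin{equation}\label{eq:trop}
x_k'=-x_k,\qquad x_i'=x_i+[-\ve_{ik}]_+[x_k]_+-[\ve_{ik}]_+[-x_k]_+\quad(i\neq k).
\end{equation}
On each of the half-spaces $\{\pm x_k\geq0\}$ it is given by a matrix in $GL_n(\bZ)$. We fix a seed $\bi_0$ and identify $W$ with the Euclidean space $\bR^n$ by its chart. Let
\[
\cN:=\{x_k^\bi\mid\bi\in\bs,\ k\in I\}
\]
be the set of all tropical coordinates, regarded as functions on $W$.

The \emph{cluster modular group} $\Gamma_\bs$ consists of the permutations of $\bs$ that preserve exchange matrices and commute with mutations and relabelings. It acts on $W$ by
\[
x_k^\bi(\phi v)=x_k^{\phi^{-1}(\bi)}(v),
\]
and similarly on the cluster manifolds. Thus $\phi$ acts on $W=\bR^n$ as the transition map from $\bi_0$ to $\phi^{-1}(\bi_0)$. This is a positively homogeneous bi-Lipschitz map preserving $\bZ^n$, and $\cN\circ\phi=\cN$. The quantity
\[
\|\phi\|:=\max_{|v|=1}|\phi v|\ \geq 1
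\]
is submultiplicative.

For each $\phi$, choose a sequence of mutations and relabelings from $\bi_0$ to $\phi^{-1}(\bi_0)$ with the fewest mutations. Let $\cN(\phi)\subset\cN$ be the set of coordinates $x_k^\bi$ such that this sequence applies $\mu_k$ to $\bi$. On a finitely generated subgroup, both $\#\cN(\phi)$ and the logarithm of the Lipschitz constant of $\phi$ are bounded by a constant times the word length.

\begin{lem}\label{lem:count}
For $R\geq1$, at most $(2R+1)^{n^2}$ elements $\phi\in\Gamma_\bs$ satisfy $\|\phi\|\leq R$.
\end{lem}

\begin{proof}
Let $\mathbf e_j$ be the unit vectors. By \eqref{eq:trop}, the integral matrix $(-x_i^\bi(-\mathbf e_j))_{i,j}$ obeys the mutation rule of $C$-matrices, so it is the $C$-matrix $C^{\bi;\bi_0}$. It determines $\bi$ by the synchronicity theorem \cite{Nak}. Therefore the vectors $\phi(-\mathbf e_1),\dots,\phi(-\mathbf e_n)\in\bZ^n$ determine $\phi^{-1}(\bi_0)$, and hence $\phi$.
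\end{proof}

We say that $\bs$ \emph{admits a cluster DT transformation} if $C^{\bi^*;\bi_0}=-\mathrm{Id}$ for some seed $\bi^*$. By tropical duality \cite{NZ}, the cluster variable $A_j^{\bi^*}$ then has $g$-vector $-\mathbf e_j$.

\subsection{Bounded crossing}

\begin{dfn}\label{def:crossing}
The mutation class $\bs$ has \emph{bounded crossing} if there is $C>0$ such that
\[
y(u)\,y(v)\geq-C\,|u|\,|v|\qquad\text{for all }y\in\cN\text{ and }u,v\in W.
\]
\end{dfn}

This does not depend on $\bi_0$, since transition maps are homogeneous and bi-Lipschitz.

To verify the condition, we add principal coefficients. Let $\widetilde I=I\sqcup I'$, where $I'$ is a frozen copy of $I$ with $d_{i'}=d_i$, and put
\[
\tve^{\,\bi_0}:=\begin{pmatrix}\ve^{\bi_0}&\mathrm{Id}\\-\mathrm{Id}&0\end{pmatrix}\in GL_{2n}(\bZ).
\]
We mutate this matrix, and the variables $(A_j)_{j\in\widetilde I}$, in the directions $k\in I$ only. Put $\widehat X_k:=\prod_{j\in\widetilde I}A_j^{\tve_{kj}}$. We recall the following properties of theta functions from \cite[Theorems 1.13, 4.9 and Propositions 3.6, 6.4, 7.1]{GHKK}; see also \cite[Appendix A]{Qin}.

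\begin{thm}[Gross--Hacking--Keel--Kontsevich]\label{thm:theta}
For each $g\in\bZ^{\widetilde I}$ there is a formal series
\[
\vartheta_g=A^g\sum_{e\in\bZ_{\geq0}^I}c_e\widehat X^e,\qquad c_e\in\bZ_{\geq0},\quad c_0=1,
\]
in the variables of $\bi_0$, with the following properties.
\begin{enumerate}
\item Any cluster monomial, multiplied by a Laurent monomial in the frozen variables, is the theta function indexed by its leading exponent.
\item The series $\vartheta_g\vartheta_{g'}-\vartheta_{g+g'}$ has non-negative coefficients.
\item If $\vartheta_g$ is a Laurent polynomial, then it is a Laurent polynomial with positive coefficients in every seed $\bi$, and it contains there the monomial with exponent $g^\bi$. Here $g^{\bi_0}=g$, and under $\mu_k$ we have
\[
g_k'=-g_k,\qquad g_j'=g_j+[\tve_{kj}]_+[g_k]_+-[-\tve_{kj}]_+[-g_k]_+\quad(j\neq k).
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:crossing}
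If $\vartheta_{-\mathbf e_j}$ is a Laurent polynomial for all $j\in I$, then $\bs$ has bounded crossing. This is the case when $\bs$ admits a cluster DT transformation.
\end{thm}

\begin{proof}
The second statement follows from Theorem \ref{thm:theta} (1), applied to the variables $A_j^{\bi^*}$.

We prove the first. By the assumption and Theorem \ref{thm:theta} (1), all the $\vartheta_{\pm\mathbf e_j}$ with $j\in\widetilde I$ are Laurent polynomials. By Theorem \ref{thm:theta} (2), the series $\vartheta_g$ is dominated coefficientwise by a product of $\sum_j|g_j|$ of them. Hence $\vartheta_g$ is a Laurent polynomial, and its exponents in the seed $\bi_0$ have norm at most $C_1|g|$, with $C_1$ independent of $g$.

Let $\widetilde W$ be the tropical $\A$-space with principal coefficients. Its coordinates $(a_j^\bi)_{j\in\widetilde I}$ mutate by
\[
a_k'=-a_k+\max\Big\{\sum_j[\tve_{kj}]_+a_j,\ \sum_j[-\tve_{kj}]_+a_j\Big\},\qquad a_i'=a_i\quad(i\neq k).
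\]
The functions $x_i^\bi:=\sum_j\tve^{\,\bi}_{ij}a_j^\bi$ mutate by \eqref{eq:trop}, and those with $i\in I$ define a projection $\widetilde W\to W$. We measure points of $\widetilde W$ by the norm of $a^{\bi_0}$. Since $\tve^{\,\bi_0}$ is invertible, each $u\in W$ has a lift of norm at most $C_2|u|$. For $u,v\in\widetilde W$, define
\[
\omega_\bi(u,v):=\sum_{j\in\widetilde I}d_j^{-1}\,x_j^\bi(u)\,a_j^\bi(v).
\]
This is skew-symmetric in $(u,v)$, since $(d_j^{-1}\tve_{ji})$ is a skew-symmetric matrix.

We claim that
\begin{equation}\label{eq:omega}
|\omega_\bi(u,v)|\leq C_3|u||v|,
\end{equation}
with $C_3$ independent of $\bi$. By homogeneity and continuity, we may assume that $g:=(d_j^{-1}x_j^{\bi_0}(u))_j$ is integral. The identity $\tve_{kj}d_j=-\tve_{jk}d_k$ turns \eqref{eq:trop} into the rule in Theorem \ref{thm:theta} (3). So $g_j^\bi=d_j^{-1}x_j^\bi(u)$ for all $\bi$, and $\omega_\bi(u,v)=\langle g^\bi,a^\bi(v)\rangle$.

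The tropicalization $\vartheta_g^{\mathsf T}(v)$ can be computed in any seed $\bi$, as the maximum of $\langle\,\cdot\,,a^\bi(v)\rangle$ over the exponents of $\vartheta_g$ in that seed. Computing it in $\bi$ and in $\bi_0$ gives
\[
\omega_\bi(u,v)\leq\vartheta_g^{\mathsf T}(v)\leq C_1|g||v|.
\]
Exchanging $u$ and $v$ gives the lower bound, and \eqref{eq:omega} follows.

Now suppose that $x_k^\bi(u)>0>x_k^\bi(v)$ for some $k\in I$, and let $\bi'=\mu_k(\bi)$. Then
\[
g_j^{\bi'}=g_j^\bi+[\tve_{kj}]_+g_k^\bi\quad(j\neq k),\qquad
a_k^{\bi'}(v)=-a_k^\bi(v)+\sum_j[-\tve_{kj}]_+a_j^\bi(v),
\]
where again $g_j^\bi=d_j^{-1}x_j^\bi(u)$. Substituting, we obtain
\[
\omega_{\bi'}(u,v)-\omega_\bi(u,v)=g_k^\bi\sum_j\tve_{kj}a_j^\bi(v)=d_k^{-1}x_k^\bi(u)\,x_k^\bi(v).
\]
By \eqref{eq:omega}, we get $x_k^\bi(u)x_k^\bi(v)\geq-2d_kC_3|u||v|$. Every element of $\cN$ occurs in a seed reached from $\bi_0$ by mutations alone. Applying the inequality to lifts of points of $W$ completes the proof.
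\end{proof}

\begin{rem}
The quantities $\vartheta_g^{\mathsf T}(v)$ and $\vartheta_g^{\mathsf T}(v)-\omega_\bi(u,v)$ are versions of the tropical invariant and the partial $F$-invariant of \cite{Cao}. The hypothesis of Theorem \ref{thm:crossing} is weaker than the existence of a cluster DT transformation. For example, it holds for the once-punctured torus \cite{Zhou}.
\end{rem}

\subsection{Flat cones}
Two points $u,v\in W$ are \emph{coherent} if $y(u)y(v)\geq0$ for all $y\in\cN$. A subset is coherent if any two of its points are. This notion is $\Gamma_\bs$-invariant. A \emph{flat cone} is a coherent closed convex cone in $W=\bR^n$.

\begin{lem}\label{lem:flat}
The closed convex cone $Y$ generated by a coherent set $S$ is flat. All $y\in\cN$ and all $\phi\in\Gamma_\bs$ are linear on $Y$, and $\phi Y$ is flat.
\end{lem}

\begin{proof}
We use induction along a mutation sequence from $\bi_0$. Suppose that the chart of $\bi$ is linear on $Y$. Each $x_k^\bi$ has a constant weak sign on $S$, hence on $Y$. So a single linear branch of \eqref{eq:trop} applies on all of $Y$, and the chart of $\mu_k(\bi)$ is linear on $Y$ as well.
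\end{proof}

For a flat cone $Y$ with span $U$, let
\[
y_Y\in U^*,\qquad\phi_Y:U\xrightarrow{\ \sim\ }\spn\phi Y
\]
denote the linear extensions of $y|_Y$ and $\phi|_Y$. They satisfy $(y\circ\phi)_Y=y_{\phi Y}\circ\phi_Y$ and $(\psi\phi)_Y=\psi_{\phi Y}\circ\phi_Y$. Since $Y$ has nonempty interior in $U$, the norm $\|\phi_Y\|$ is at most the Lipschitz constant of $\phi$.

Outside $Y$, the maps $\phi$ and $\phi_Y$ differ in general. The next lemma gives a finite test for their agreement, in the spirit of the sign sequences of \cite{IK}.

\begin{lem}\label{lem:test}
Let $v$ be in the relative interior of a flat cone $Y$, and let $z\in\spn Y$. If $y_Y(z)\,y(v)\geq0$ for all $y\in\cN(\phi)$, then $\phi z=\phi_Yz$.
\end{lem}

\begin{proof}
Follow the mutation sequence that defines $\cN(\phi)$. Suppose that the coordinates of $z$ in the seed $\bi$ are the numbers $(x_i^\bi)_Y(z)$, and let $y=x_k^\bi$ be the coordinate mutated next. If $y(v)=0$, then $y_Y=0$, because $y$ does not change sign on $Y$. In every case, $y$ has a constant weak sign on $Y\cup\{z\}$. So the same branch of \eqref{eq:trop} applies to $Y$ and to $z$, and the statement passes to $\mu_k(\bi)$.
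\end{proof}

Bounded crossing is used only through the following lemma.

\begin{lem}\label{lem:stable}
Assume that $\bs$ has bounded crossing, and let $(\phi_t)_{t\geq0}$ be a sequence in $\Gamma_\bs$.
\begin{enumerate}
\item If $\phi_tu\to0$ and $\phi_tv\to0$, then $u$ and $v$ are coherent.
\item The set $Y:=\{v\in W\mid\limsup_t\frac1t\log|\phi_tv|<0\}$ is a flat cone, and $\|(\phi_t)_Y\|\to0$ exponentially.
\end{enumerate}
\end{lem}

\begin{proof}
For $y\in\cN$, apply Definition \ref{def:crossing} to the coordinate $y\circ\phi_t^{-1}$ and the points $\phi_tu,\phi_tv$. This gives $y(u)y(v)\geq-C|\phi_tu||\phi_tv|\to0$, which proves (1).

In particular $Y$ is coherent, and it generates a flat cone $Y'$. The span of $Y'$ has a basis contained in $Y$. So $\|(\phi_t)_{Y'}\|\to0$ exponentially, and $Y'=Y$.
\end{proof}

The following proposition is the key step. It says that the coordinates mutated along a contracting sequence detect every direction in the span of the contracted cone.

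\begin{prop}\label{prop:key}
Assume that $\bs$ has bounded crossing. Let $(\phi_t)_{t\geq0}$ be a sequence in $\Gamma_\bs$, and let $Y$ be a flat cone with $\|(\phi_t)_Y\|\to0$. Let $v'\in\spn Y$. Suppose that there are numbers $\epsilon_t\to0$ such that, for all large $t$,
\[
|(y\circ\phi_t)_Y(v')|\leq\epsilon_t\,\|(y\circ\phi_t)_Y\|\qquad\text{for all }y\in\cN(\phi_{t+1}\phi_t^{-1}).
\]
Then $v'=0$.
\end{prop}

\begin{proof}
Put $U:=\spn Y$. Choose $v\in Y$ and $r>0$ such that the ball of radius $r$ around $v$ in $U$ lies in $Y$. Any $w\in U^*$ that does not change sign on $Y$ satisfies $|w(v)|\geq r\|w\|$.

Fix $s\in\bR$, and put $z:=v+sv'$ and $z_t:=(\phi_t)_Yz$. Choose $T$ such that the hypothesis holds and $|s|\epsilon_t\leq r$ for all $t\geq T$. For such $t$, and for $w=(y\circ\phi_t)_Y$ with $y\in\cN(\phi_{t+1}\phi_t^{-1})$, we have $|w(sv')|\leq|w(v)|$. Hence
\[
y_{\phi_tY}(z_t)\,y(\phi_tv)=w(z)\,w(v)\geq0.
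\]
Lemma \ref{lem:test}, applied to the cone $\phi_tY$, gives $\phi_{t+1}\phi_t^{-1}(z_t)=z_{t+1}$ for all $t\geq T$.

Therefore the point $z^*:=\phi_T^{-1}(z_T)$ satisfies $\phi_tz^*=z_t\to0$. By Lemma \ref{lem:stable} (1), the set $Y\cup\{z^*\}$ is coherent, so it generates a flat cone $Y'$. The injective linear map $(\phi_T)_{Y'}$ extends $(\phi_T)_Y$, and it sends both $z^*$ and $z$ to $z_T$. Thus $z^*=z$.

We have shown that $v+sv'$ is coherent with $v$ for every $s\in\bR$. In the chart of $\bi_0$, this gives $v_j(v_j+sv_j')\geq0$ for all $j$ and $s$. So $v_j'=0$ whenever $v_j\neq0$. If $v_j=0$, then the $j$-th coordinate vanishes on $U$, and again $v_j'=0$.
\end{proof}

\section{Superrigidity theorem}\label{sec:rigidity}

Throughout this section, $\bs$ has bounded crossing. In Sections \ref{subsec:cones} and \ref{subsec:vanish}, we keep the notation of Section \ref{sec:cocycle} and fix an integrable cocycle $c:G\times X\to\Gamma_\bs$. It takes values in a finitely generated subgroup $H$ with word length $\ell$.

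\subsection{Invariance of Lyapunov cones}\label{subsec:cones}
For $a\in A_\bZ\setminus\{1\}$, define the \emph{stable cone}
\[
Y_a(x):=\Big\{v\in W\ \Big|\ \limsup_{t\to\infty}\tfrac1t\log|c(a^t,x)v|<0\Big\},\qquad U_a(x):=\spn Y_a(x).
\]
It is flat by Lemma \ref{lem:stable}, and it depends measurably on $x$. If $z$ commutes with $a$, then
\[
c(a^t,zx)\,c(z,x)=c(z,a^tx)\,c(a^t,x).
\]
By \eqref{eq:tempered}, it follows that $c(z,x)Y_a(x)=Y_a(zx)$. We obtain a linear cocycle
\[
B(z,x):=c(z,x)_{Y_a(x)}:U_a(x)\to U_a(zx)
\]
of the centralizer of $a$. It satisfies $\log\|B(z,x)^{\pm1}\|\leq C\ell(c(z,x))$ for a constant $C$. So Theorem \ref{thm:oseledets} and Lemma \ref{lem:sections} apply. Write $U_a=\bigoplus_\chi U_a^\chi$ for the Oseledets splitting. All the forms $\chi$ that occur satisfy $\chi(a)<0$.

\begin{prop}\label{prop:invariance}
Let $\alpha$ be a root with $\alpha(a)=0$, and let $u_s=\exp(sE)$ with $E\in\fg_\alpha$. Then $B(u_s,x)U_a^\chi(x)=U_a^\chi(u_sx)$ for all $\chi$ and $s$.
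\end{prop}

\begin{proof}
Write $Y=Y_a$, and let $D$ be the derivation in Lemma \ref{lem:sections}. We must show that $Dp_\chi=0$ for all $\chi$. It suffices to prove that
\begin{equation}\label{eq:goal}
(Dp_\chi)\,p_\chi=0\qquad\text{for all }\chi.
\end{equation}
Indeed, for $\chi'\neq\chi$ we then have
\[
0=D(p_\chi p_{\chi'})\,p_{\chi'}=(Dp_\chi)\,p_{\chi'}+p_\chi(Dp_{\chi'})\,p_{\chi'}=(Dp_\chi)\,p_{\chi'},
\]
and the projections sum to the identity.

Fix $\chi$, and put $p:=p_\chi$ and $p':=Dp$. Choose $b_0\in A_\bZ$ with $\alpha(b_0)<0$, and let $b:=a^Nb_0$ with $N$ large. Then $\alpha(b)<0$, and $\chi'(b)<0$ for all the forms $\chi'$ occurring in $U_a$. Fix $0<\epsilon<-\alpha(b)$.

\smallskip
\noindent\textbf{Step 1: Comparison of $p$ and $p'$.}
We claim that for almost every $x$ and all large $t$,
\begin{equation}\label{eq:compare}
\|y_{Y(b^tx)}\circ p'(b^tx)\|\leq e^{\epsilon t}\,\|y_{Y(b^tx)}\circ p(b^tx)\|\qquad\text{for all }y\in\cN(c(b,b^tx)).
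\end{equation}
Let $\cN_R$ be the union of the sets $\cN(h)$ over $h\in H$ with $\ell(h)\leq R$. Its cardinality grows at most exponentially in $R$. For $\delta>0$, let
\[
X(R,\delta):=\big\{x\ \big|\ \|y_{Y(x)}\circ p(x)\|<\delta\,\|y_{Y(x)}\circ p'(x)\|\text{ for some }y\in\cN_R\big\}.
\]
Since $m$ is invariant, $m(X(R,\delta))$ is the measure of the set of pairs $(s,x)\in[0,1]\times X$ with $u_sx\in X(R,\delta)$.

For almost every $(s,x)$, putting $h:=c(u_s,x)$, we have
\begin{equation}\label{eq:transport}
y_{Y(u_sx)}\circ q(u_sx)\circ B(u_s,x)=(y\circ h)_{Y(x)}\circ(e^{-sD}q)(x)\qquad(q\in\cR,\ y\in\cN).
\end{equation}
Fix representatives for a basis of $\cR$. For \emph{fixed} $x$, $y$ and $h$, the expression
\[
P_{x,y,h}(s):=(y\circ h)_{Y(x)}\circ(e^{-sD}p)(x)\in U_a(x)^*
\]
is a polynomial in $s$ of degree less than $n^2$, since $D$ is nilpotent. The right-hand side of \eqref{eq:transport} equals $P_{x,y,h}(s)$ for $q=p$, and $-P'_{x,y,h}(s)$ for $q=p'$. Therefore, if $u_sx\in X(R,\delta)$ and $h=c(u_s,x)$ satisfies $\ell(h)\leq R$, then
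\[
\|P_{x,y,h}(s)\|<\delta e^{2CR}\,\|P'_{x,y,h}(s)\|\qquad\text{for some }y\in\cN_R.
\]
Apply Lemma \ref{lem:poly}, and sum over $y\in\cN_R$ and over $h\in H$ with $\ell(h)\leq R$. We get a constant $C'$ such that
\[
m(X(R,\delta))\leq\theta(R)+C'e^{C'R}\delta,
\]
where $\theta(R)$ is the measure of $\{(s,x)\in[0,1]\times X\mid\ell(c(u_s,x))>R\}$.

Choose $\eta>0$ with $C'\eta<\epsilon$. Since $\ell(c(u_s,x))$ is integrable on $[0,1]\times X$, we have $\sum_t\theta(\eta t)<\infty$. Hence $\sum_tm(X(\eta t,e^{-\epsilon t}))<\infty$. By the Borel--Cantelli lemma, for almost every $x$ we have $b^tx\notin X(\eta t,e^{-\epsilon t})$ for all large $t$. By \eqref{eq:tempered}, we also have $\cN(c(b,b^tx))\subset\cN_{\eta t}$ for all large $t$. This proves \eqref{eq:compare}.

\smallskip
\noindent\textbf{Step 2: The image of $p'p$ is not detected.}
Fix a typical $x$, and put $\phi_t:=c(b^t,x)$ and $B_t:=B(b^t,x)=(\phi_t)_{Y(x)}$. Then $\phi_{t+1}\phi_t^{-1}=c(b,b^tx)$, and $\|B_t\|\to0$ by the choice of $b$.

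Since $b\cdot p=p$, Lemma \ref{lem:sections} gives $b\cdot p'=e^{\alpha(b)}p'$. In other words,
\[
B_t\,p'(x)=e^{t\alpha(b)}\,p'(b^tx)\,B_t.
\]
Let $t$ be large, let $y\in\cN(\phi_{t+1}\phi_t^{-1})$, and put $w:=(y\circ\phi_t)_{Y(x)}=y_{Y(b^tx)}\circ B_t$. Using \eqref{eq:compare}, we obtain
\begin{align*}
\|w\circ p'(x)p(x)\|
&\leq e^{t\alpha(b)}\,\|y_{Y(b^tx)}\circ p'(b^tx)\|\,\|B_t\,p(x)\|\\
&\leq e^{t(\alpha(b)+\epsilon)}\,\|y_{Y(b^tx)}\circ p(b^tx)\|\,\|B_t\,p(x)\|\\
&\leq e^{t(\alpha(b)+\epsilon)}\,\|w\|\,\|B_t^{-1}p(b^tx)\|\,\|B_t\,p(x)\|.
\end{align*}
By Theorem \ref{thm:oseledets}, the last two factors are $e^{-t\chi(b)+o(t)}$ and $e^{t\chi(b)+o(t)}$, and they do not depend on $y$. Since $\alpha(b)+\epsilon<0$, every vector $v'$ in the image of $p'(x)p(x)$ satisfies the hypothesis of Proposition \ref{prop:key}. Hence $v'=0$, which proves \eqref{eq:goal}.
\end{proof}

The space $U_a^\chi$ depends on $a$. We now pass to an object that does not. For a nonzero linear form $\chi$ on $\mathfrak a$, define the \emph{Lyapunov cone}
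\[
Y^\chi(x):=\{0\}\cup\Big\{v\in W\ \Big|\ \lim_{t\to\infty}\tfrac1t\log|c(b^t,x)v|=\chi(b)\text{ for all }b\in A_\bZ\Big\}.
\]

\begin{cor}\label{cor:zero}
For every nonzero $\chi$, we have $Y^\chi(x)=\{0\}$ almost everywhere.
\end{cor}

\begin{proof}
Let $a\in A_\bZ$ satisfy $\chi(a)<0$. Then $Y^\chi(x)\subset Y_a(x)$. For a nonzero $v\in Y_a(x)$, the growth rate of $c(b^t,x)v=B(b^t,x)v$ is the maximum of $\chi'(b)$ over the $\chi'$ with $p_{\chi'}(x)v\neq0$. If this maximum equals $\chi(b)$ for all $b$ in the group $A_\bZ$, then only $\chi'=\chi$ occurs. Therefore
\begin{equation}\label{eq:intersection}
Y^\chi(x)=Y_a(x)\cap U_a^\chi(x),
\end{equation}
where $U_a^\chi=0$ if $\chi$ does not occur in $U_a$. In particular $Y^\chi(x)$ is a flat cone.

The elements $g\in G$ satisfying $c(g,x)Y^\chi(x)=Y^\chi(gx)$ almost everywhere form a subgroup. For a root $\alpha\notin\bR\chi$, we may choose $a$ in \eqref{eq:intersection} with $\alpha(a)=0$, by Lemma \ref{lem:roots} (1). Then Proposition \ref{prop:invariance} shows that the subgroup contains $\exp\fg_\alpha$. By Lemma \ref{lem:roots} (2), it is all of $G$.

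It follows that $\spn Y^\chi(x)$ has a constant dimension $k$, and that
\[
g\longmapsto\int_X\log\big|\det c(g,x)_{Y^\chi(x)}\big|\,dm(x)
\]
is a homomorphism $G\to\bR$. It is trivial, since $G$ is perfect. On the other hand, its value at $a$ is $k\chi(a)$, by \eqref{eq:intersection} and Birkhoff's theorem. So $k=0$.
\end{proof}

\subsection{Superrigidity for cocycles}\label{subsec:vanish}
The function
\[
L(g):=\int_X\log\|c(g,x)\|\,dm(x)
\]
is non-negative, subadditive, and bounded on compact subsets of $G$.

\begin{prop}\label{prop:subexp}
For every $a_0\in A_\bZ$, we have $L(a_0^t)=o(t)$.
\end{prop}

\begin{proof}
Suppose that $\kappa:=\lim_tL(a_0^t)/t$ is positive. Let $\mathbb S\subset W$ be the unit sphere. The group $A_\bZ$ acts on $X\times\mathbb S$, with an additive cocycle $r$, by
\[
a(x,v):=\Big(ax,\ \frac{c(a,x)v}{|c(a,x)v|}\Big),\qquad r(a,(x,v)):=\log|c(a,x)v|.
\]
We have $|r(a,(x,v))|\leq C\ell(c(a,x))$, so $r(a,\cdot)\in L^1(X,C(\mathbb S))$. Let $\mathcal P$ be the set of probability measures on $X\times\mathbb S$ that project to $m$. It is convex and compact for the weak topology defined by $L^1(X,C(\mathbb S))$, and $A_\bZ$ acts on it by continuous affine maps.

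Choose measurable maps $v_t:X\to\mathbb S$ with $|c(a_0^t,x)v_t(x)|=\|c(a_0^t,x)\|$. Let $\nu_t\in\mathcal P$ be the measure on the graph of $v_t$. The average $\frac1t\sum_{j=0}^{t-1}(a_0^j)_*\nu_t$ gives $r(a_0,\cdot)$ the integral $L(a_0^t)/t$. Any accumulation point $\mu$ of these averages is $a_0$-invariant, and it satisfies $\int r(a_0,\cdot)\,d\mu=\kappa$.

The measures in $\mathcal P$ with these two properties form a compact convex set. This set is $A_\bZ$-invariant, because for $\xi\in X\times\mathbb S$ we have
\begin{equation}\label{eq:commute}
r(b,a\xi)-r(b,\xi)=r(a,b\xi)-r(a,\xi)\qquad(a,b\in A_\bZ).
\end{equation}
By the Markov--Kakutani theorem, it contains an $A_\bZ$-invariant measure. Since $m$ is $A_\bZ$-ergodic, almost all ergodic components of this measure lie in $\mathcal P$. So there is an $A_\bZ$-ergodic $\mu\in\mathcal P$ for which the homomorphism
\[
\chi(b):=\int r(b,\cdot)\,d\mu
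\]
satisfies $\chi(a_0)>0$.

For $b\in A_\bZ$, the limit $\lim_t\frac1tr(b^t,\xi)$ exists $\mu$-almost everywhere, by Birkhoff's theorem. It is an $A_\bZ$-invariant function of $\xi$, by \eqref{eq:tempered} and by \eqref{eq:commute} applied to $b^t$. Hence it equals $\chi(b)$. Thus $v\in Y^\chi(x)$ for $\mu$-almost every $(x,v)$, which contradicts Corollary \ref{cor:zero}.
\end{proof}

\begin{thm}[Cocycle superrigidity]\label{thm:cocycle}
Assume that $\bs$ has bounded crossing. Then every integrable cocycle $c:G\times X\to\Gamma_\bs$ is cohomologous to a cocycle with values in a finite subgroup.
\end{thm}

\begin{proof}
The action $g(x,\phi):=(gx,c(g,x)\phi)$ on $X\times\Gamma_\bs$ defines a unitary representation $\varrho$ of $G$ on $L^2(X\times\Gamma_\bs)$. We claim that it has a nonzero invariant vector.

Suppose not. Let $\nu$ be a symmetric probability measure on $G$ with a continuous compactly supported density that is positive at the identity. Since $G$ has property (T), we have $\lambda:=\|\varrho(\nu)\|<1$ \cite[Theorem 1.6.1 and Section 6.2]{BHV}.

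By the Cartan decomposition, any $g$ in the support of $\nu^{*t}$ has the form
\[
g=k\,a_1^{t_1}\cdots a_l^{t_l}\,k',
\]
where $a_1,\dots,a_l$ is a fixed basis of $A_\bZ$, the exponents are $O(t)$, and $k,k'$ lie in a fixed compact set. By Proposition \ref{prop:subexp} and subadditivity, $\int L\,d\nu^{*t}=o(t)$.

Fix $\epsilon>0$, and let $F_t:=\{\phi\in\Gamma_\bs\mid\|\phi\|\leq e^{\epsilon t}\}$. By Markov's inequality, for large $t$ the event $c(g,x)\in F_t$ has probability at least $1/2$ with respect to $\nu^{*t}\times m$. By Lemma \ref{lem:count}, we get
\[
\frac12\leq\big\langle\varrho(\nu)^t\,\mathbf 1_{X\times\{1\}},\ \mathbf 1_{X\times F_t}\big\rangle\leq\lambda^t\,(\#F_t)^{1/2}\leq\lambda^t\,(3e^{\epsilon t})^{n^2/2}.
\]
For small $\epsilon$ and large $t$, this is impossible. The claim is proved.

Let $f$ be a nonzero invariant vector. By ergodicity, $f(x,\cdot)\in\ell^2(\Gamma_\bs)$ is nonzero for almost every $x$. The set $F(x)\subset\Gamma_\bs$ on which $|f(x,\cdot)|$ is maximal is finite and nonempty, and $F(gx)=c(g,x)F(x)$. There are only countably many finite subsets of $\Gamma_\bs$. So, by ergodicity again, there are a finite set $F_0$ and a measurable map $\psi:X\to\Gamma_\bs$ with $\psi(x)F(x)=F_0$. The cocycle $\psi(gx)\,c(g,x)\,\psi(x)^{-1}$ takes values in the stabilizer of $F_0$ under left translation, which is a finite group.
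\end{proof}

\subsection{Superrigidity for lattices}

\begin{thm}[Superrigidity]\label{thm:lattice}
Assume that $\bs$ has bounded crossing. Then every homomorphism $\pi:\Lambda\to\Gamma_\bs$ from a higher rank lattice has finite image.
\end{thm}

\begin{proof}
Let $\widehat G$ be the ambient semisimple group, and let $G\subset\widehat G$ be a simple factor of real rank $\geq2$. Since $\Lambda$ is irreducible, $G$ acts ergodically on $\widehat G/\Lambda$ by Moore's theorem.

Identify $\widehat G/\Lambda$ with a Borel fundamental domain $X\subset\widehat G$, and denote the action on it by $g\cdot x$. The return cocycle $\beta(g,x)\in\Lambda$ is defined by
\[
gx=(g\cdot x)\,\beta(g,x).
\]
The group $\Lambda$ is finitely generated, and $X$ can be chosen so that $\beta$ is integrable. This is clear if $\Lambda$ is cocompact. In general it is proved in \cite[\S2]{Sha}, using \cite{LMR}. By Theorem \ref{thm:cocycle}, there are a finite subgroup $F\subset\Gamma_\bs$ and a measurable map $\psi:X\to\Gamma_\bs$ such that
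\[
\psi(g\cdot x)\,\pi(\beta(g,x))\,\psi(x)^{-1}\in F\qquad(g\in G).
\]

Suppose that $\pi(\Lambda)$ is infinite. Then $\ker\pi$ is finite, by the normal subgroup theorem of Margulis \cite[Chapter IV]{Mar}. Take a compact set $K\subset X$ of positive measure on which $\psi$ has a constant value $\psi_0$. The set $\Sigma:=\pi^{-1}(\psi_0^{-1}F\psi_0)$ is finite. If $g\in G$ satisfies $m(g\cdot K\cap K)>0$, then for some $x\in K$ we have $g\cdot x\in K$ and $\beta(g,x)\in\Sigma$. Hence $g$ lies in the compact set $K\Sigma K^{-1}$. But for $a\in A\setminus\{1\}$, Poincar\'e recurrence gives $m(a^t\cdot K\cap K)>0$ for arbitrarily large $t$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:DT}
Assume that $\bs$ admits a cluster DT transformation. Then every homomorphism $\pi:\Lambda\to\Gamma_\bs$ from a higher rank lattice has finite image, and $\pi(\Lambda)$ has fixed points in $\A_\bs(\pos)$ and $\X_\bs(\pos)$.
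\end{cor}

\begin{proof}
The image is finite by Theorems \ref{thm:crossing} and \ref{thm:lattice}. The existence of fixed points is then \cite[Theorem 2]{Ish26}. We include a short variant of that argument. The invariant function
\[
\sum_{\phi\in\pi(\Lambda)}\ \sum_{j\in I}\phi^*\big(A_j^{\bi_0}+A_j^{\bi^*}\big)
\]
is a Laurent polynomial in the seed $\bi_0$ with positive coefficients \cite{GHKK}, and it contains all the monomials $(A_j^{\bi_0})^{\pm1}$. In logarithmic coordinates it is therefore proper and strictly convex. Its unique minimizer is a fixed point in $\A_\bs(\pos)$. The equivariant ensemble map sends it to a fixed point in $\X_\bs(\pos)$.
\end{proof}

\begin{rem}\label{rem:open}
The Farb--Kaimanovich--Masur theorem also covers irreducible lattices in products of rank one groups, which our proof does not reach. For such a product, a Lyapunov form $\chi$ may be proportional to all the roots of one factor, and Lemma \ref{lem:roots} (2) fails. We also do not know whether Theorem \ref{thm:lattice} holds for every mutation class.
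\end{rem}

\subsection{Stretch factors}

\begin{thm}\label{thm:stretch}
Assume that $\bs$ has bounded crossing, and let $v\in W$ be nonzero. Then the group
\[
\{\kappa>0\mid\phi v=\kappa v\text{ for some }\phi\in\Gamma_\bs\}
\]
is trivial or infinite cyclic.
\end{thm}

\begin{proof}
Let $V\subset\bR^n$ be the smallest rational subspace containing $v$. An integral linear form that vanishes at $v$ vanishes on $V$. So, by induction along a mutation sequence, each $\phi\in\Gamma_\bs$ agrees with a matrix in $GL_n(\bZ)$ on a neighborhood of $v$ in $V$. If $\phi v=\kappa v$, this matrix preserves $V$. Its restriction $M$ lies in $GL(V\cap\bZ^n)$ and has $\kappa$ as an eigenvalue.

Suppose that $\kappa<1$. We claim that all the eigenvalues of $M$ have modulus at least $\kappa$. Let $v'\in V$ satisfy $\kappa^{-t}M^tv'\to0$; we show that $v'=0$. Fix $s\in\bR$, and put $z:=v+sv'$. Since $\kappa^{-t}M^tz\to v$, there is $T$ such that $\phi(M^tz)=M^{t+1}z$ for all $t\geq T$. Thus $\phi^t(M^Tz)\to0$, and $M^Tz$ is coherent with $v$ by Lemma \ref{lem:stable} (1).

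By Lemma \ref{lem:flat}, the map $\phi^{-T}$ is linear on the cone generated by $v$ and $M^Tz$. It agrees with $M^{-T}$ near $v$ in $V$, so $\phi^{-T}(M^Tz)=z$. Hence $v+sv'$ is coherent with $v$ for all $s$. This forces $v_j'=0$ whenever $v_j\neq0$. If $v_j=0$, then $v_j'=0$ because $v'\in V$. The claim is proved.

Since $\det M=\pm1$, all the eigenvalues of $M$ have modulus at most $\kappa^{-n}$. So for $\kappa\in[1/2,1)$, the characteristic polynomial of $M$ has bounded degree and bounded integral coefficients. Only finitely many such $\kappa$ occur, and the group is a discrete subgroup of $\pos$.
\end{proof}

\end{document}
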